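\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\rF}{\mathscr{F}}
\DeclareMathOperator{\sign}{sign}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{The Stratonovich version of Girsanov's example\\ without the Markov property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the solutions of $\di X=|X|^\alpha\circ\di B$, $\alpha<1$. For $|\alpha|<1$, Pavlyukevich and Shevchenko found those which are homogeneous strong Markov processes and spend zero time at $0$. We remove these restrictions. Among all solutions spending zero time at $0$, pathwise uniqueness holds for $\alpha\in(-1,0]$; for $\alpha\in(0,1)$ such solutions correspond exactly to skew Brownian motions with predictable skewness. The remaining homogeneous strong Markov solutions are absorbed or sticky. The sticky ones exist with every skewness for all $|\alpha|<1$ and are never strong. For $\alpha\le-1$ the absorbed solution is the only one. With neither restriction, we characterize solutions by a condition on their local time, for $\alpha>0$ if the integral is defined by Riemann sums and for all $\alpha>-1$ if it is defined by regularization. With Riemann sums and $\alpha\in(0,1)$, the equation is equivalent to its formal It\^o form if and only if $\alpha\ge1/3$.
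\end{abstract}

\section{Introduction}

The It\^o equation $\di X=|X|^\alpha\,\di B$, $\alpha\in(0,1/2)$, is the classical example of non-uniqueness due to \citet{G62}. Its solutions differ only in how they are delayed at the origin. If no time is spent there, the law is unique \citep{ES85}, and so is the path \citep{BBC07}. Neither result needs a Markov assumption.

Less is known about the heterogeneous diffusion of \citet{CCM13}, that is, the Stratonovich equation
\begin{equation}\label{e:1}
X_t=x_0+\int_0^t|X_s|^\alpha\circ\di B_s .
\end{equation}
For $\alpha\ge1$ the origin is inaccessible, so let $\alpha<1$. We put $|0|^p=0$ for all $p\in\bR$, $\sign0=0$, $(x)^p=|x|^p\sign x$, and substitute
\begin{equation}\label{e:F}
X=F(Y),\qquad F(y)=\big((1-\alpha)y\big)^{\frac1{1-\alpha}},\qquad x_0=F(y_0).
\end{equation}
\citet[Theorem 4.5]{PS20} determined, for $|\alpha|<1$, the solutions which are homogeneous strong Markov processes \emph{and} spend zero time at $0$. In their result $Y$ is a skew Brownian motion, whose parameter is arbitrary for $\alpha>0$ and zero for $\alpha\le0$. Later \citet{PS23} showed that small additive noise selects the symmetric solution. \citet{CP25} treated the It\^o equations associated with other interpretations of the noise; when $0$ can be left, their classification again concerns strong Markov solutions spending zero time there. To our knowledge, the solutions of \eqref{e:1} have not been classified without either of the two assumptions.

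In Section~\ref{s:zero} we drop the Markov property. For $\alpha\in(-1,0]$ this gives a Stratonovich counterpart of the theorem of Bass, Burdzy and Chen. In Section~\ref{s:all} we first keep the Markov property but allow time at $0$. A two-parameter family of weak solutions appears, which may be skew even for $\alpha\le0$. Then we drop both assumptions and include $\alpha\le-1$. In Section~\ref{s:ito} we compare \eqref{e:1} with its It\^o form and find the critical exponent $1/3$.

Sections~\ref{s:red} and \ref{s:cov} contain the main tool, an identity for one term of the covariation sum which isolates the contribution of the zero set. It needs no time reversal, and this is why it applies to non-Markov processes. The theorems are proved in Sections~\ref{s:p1}--\ref{s:p4}.

\section{Preliminaries and conventions}

Let $B$ be a standard Brownian motion with respect to a filtration $(\rF_t)$ satisfying the usual conditions, and let $x_0\in\bR$. Standard facts of stochastic calculus are taken from \citet{RY99}. The letters $C,c$ stand for positive constants, which may depend on the time horizon $T$. We write u.c.p.\ for locally uniform convergence in probability. Set
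\[
\gamma=\frac{\alpha}{1-\alpha}\in(-1,\infty),\qquad f(y)=|F(y)|^\alpha=|(1-\alpha)y|^\gamma,\qquad f'(0):=0 .
\]
Then $F'=f$ off $0$. The values $\alpha=-1,0,\frac13,\frac12$ correspond to $\gamma=-\frac12,0,\frac12,1$.

We use two summation schemes for a function $\Phi(r,r')$ of a time interval:
\[
\text{(P)}\quad \Sigma\Phi(t)=\sum_{t_k\in D_n,\ t_k<t}\Phi(t_k,t_{k+1}),
\qquad\quad
\text{(RV)}\quad \Sigma\Phi(t)=\frac1h\int_0^t\Phi(r,r+h)\,\di r .
\]
In (P), $D_n=\{0=t_0<t_1<\cdots\}$ is a fixed sequence of deterministic partitions of $[0,\infty)$, with steps $\Delta_k=t_{k+1}-t_k$ and mesh $h=h_n\to0$. We assume it \emph{regular}: $\inf_k\Delta_k\ge ch_n$. Always $h\le1$, and limits are taken as $h\to0$. The covariation $[Z,B]$ is the u.c.p.\ limit of $\Sigma\Phi$ for $\Phi(r,r')=(Z_{r'}-Z_r)(B_{r'}-B_r)$. Scheme (P) is used by \citet{PS20}, and (RV) is the regularization of \citet{RV95}. For continuous semimartingales both give the usual bracket. \emph{A statement which names no scheme holds in both.}

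\begin{dfn}\label{d:sol}
A continuous adapted process $X$ is a (weak) solution of \eqref{e:1} if
\begin{enumerate}
\item $\int_0^t|X_s|^{2\alpha}\,\di s<\infty$ a.s.\ for all $t$;
\item $[|X|^\alpha,B]$ exists and $X=x_0+\int_0^\cdot|X_s|^\alpha\,\di B_s+\frac12[|X|^\alpha,B]$;
\item a.s., $[|X|^\alpha,B]$ has finite variation on each compact interval on which $X\ne0$.
\end{enumerate}
It is strong if it is adapted to the augmented filtration of $B$.
\end{dfn}

Condition 3 says that the integral is the classical one where the coefficient is smooth. It holds whenever $X$ is a semimartingale. It is not listed in the definition of \citet{PS20}, but it is used there at the start of the proof of Lemma 6.2, where the equation is put into It\^o form away from $0$. For uniqueness, \citet{PS23} impose the stronger condition that the covariation be absolutely continuous.

\begin{dfn}
A continuous adapted process $Y$ with $Y_0=y_0$ \emph{follows} $B$ if a.s.\ $Y-B$ is constant on every interval on which $Y\neq0$.
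\end{dfn}

Such a process is a semimartingale (Lemma~\ref{l:str}). We denote by $L$ its symmetric semimartingale local time at $0$, and put $O_t=\int_0^t\bI(Y_s=0)\,\di s$. Spending zero time at $0$ means $O\equiv0$ a.s. The \emph{absorbed} process is $y_0+B_{t\wedge\tau}$, where $\tau=\inf\{t\ge0\colon y_0+B_t=0\}$. Below, $X$ and $Y$ are always continuous, adapted and related by \eqref{e:F}.

\section{Solutions spending zero time at $0$}\label{s:zero}

\begin{thm}\label{t:zero}
1. Let $\alpha\in(0,1)$. Then $X$ is a solution of \eqref{e:1} spending zero time at $0$ if and only if $Y$ is a semimartingale and
\begin{equation}\label{e:theta}
Y_t=y_0+B_t+\int_0^t\theta_s\,\di L_s
\end{equation}
for some predictable process $\theta$ with values in $[-1,1]$.

2. Let $\alpha\in(-1,0]$. On every stochastic basis, $X=F(y_0+B)$ is the one and only solution spending zero time at $0$.

3. Let $\alpha\le-1$. Then no solution spends zero time at $0$.
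\end{thm}

Thus for $\alpha>0$ the inhomogeneous skew Brownian motion \citep{W83,EM12} and the variably skewed Brownian motion \citep{BBKM00} give solutions. For $\alpha\le0$ no skewness is possible, however it varies with time and chance, and every weak solution spending zero time at $0$ is strong.

\begin{rem}
We do not use Theorem 4.7 of \citet{PS20} (arXiv numbering). It asserts that, for the skew Brownian motion $B^\theta$, the covariation $[g(B^\theta),B]$ exists for $g\in L^2_{\rm loc}$ and is continuous in $g$. For $\theta\ne0$ this needs a correction. It\^o's formula shows that for smooth $g$ the covariation equals $-2\theta g(0)L$ plus terms which are continuous in $g\in L^2_{\rm loc}$. Moreover, Section~\ref{s:p2} shows that the sums diverge for $g=f$, $\gamma\in(-1/2,0)$. The classification in their Theorem 4.5 is confirmed by our results.
\end{rem}

\section{Solutions which may stay at $0$}\label{s:all}

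For $\theta\in[-1,1]$ and $\rho\in[0,\infty)$ consider the system
\begin{equation}\label{e:sticky}
Y_t=y_0+\int_0^t\bI(Y_s\ne0)\,\di B_s+\theta L_t,\qquad O_t=\rho L_t .
\end{equation}
For $\rho=0$ it has a pathwise unique strong solution, the skew Brownian motion \citep{HS81}. For $\rho>0$ it has a weak solution, unique in law, the sticky skew Brownian motion; see Section~\ref{s:p4}.

\begin{thm}\label{t:markov}
Let $\alpha\in(-1,1)$. The process $X$ is a homogeneous strong Markov solution of \eqref{e:1} if and only if one of the following holds:
\begin{enumerate}
\item $Y$ is the absorbed process;
\item $Y$ solves \eqref{e:sticky} with $\rho=0$, where $\theta\in[-1,1]$ if $\alpha>0$, and $\theta=0$ if $\alpha\le0$;
\item $Y$ solves \eqref{e:sticky} with $\rho>0$ and $\theta\in[-1,1]$.
\end{enumerate}
The solutions in 1 and 2 are strong. Those in 3 are not.
\end{thm}

Without any restriction, the decisive quantity is the behaviour of $B$ just before the times at which $L$ grows. Define
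\begin{equation}\label{e:J}
J(r,r')=\int_r^{r'}(r'-s)^{\frac{\gamma-1}2}(B_s-B_r)\,\di L_s .
\end{equation}

\begin{thm}\label{t:all}
1. Let $\alpha\le-1$. Then $X$ is a solution of \eqref{e:1} if and only if $Y$ is the absorbed process.

2. Let $\alpha\in(-1,1/2)$ in scheme (RV), or $\alpha\in(0,1/2)$ in scheme (P). Then $X$ is a solution if and only if $Y$ follows $B$ and $\Sigma J\to0$ u.c.p.

3. Let $\alpha\in[1/2,1)$. Then $X$ is a solution if and only if $Y$ follows $B$.
\end{thm}

In scheme (RV) this characterizes all solutions for all $\alpha<1$. In scheme (P) one case is left open. If $\alpha\in(-1,0]$ and $X$ falls under neither Theorem~\ref{t:zero} nor Theorem~\ref{t:markov}, we prove only that $Y$ must follow $B$.

\section{On the It\^o form of the equation}\label{s:ito}

For $\alpha\in(0,1)$ the usual conversion rule suggests the equation
\begin{equation}\label{e:ito}
X_t=x_0+\int_0^t|X_s|^\alpha\,\di B_s+\frac\alpha2\int_0^t(X_s)^{2\alpha-1}\,\di s .
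\end{equation}
A solution of \eqref{e:ito} solves \eqref{e:1} exactly when $[|X|^\alpha,B]=\alpha\int_0^\cdot(X_s)^{2\alpha-1}\,\di s$. \citet[Section 1]{CP25} list this identity as open for a family of equations containing \eqref{e:ito}. For \eqref{e:ito} the answer is as follows.

\begin{thm}\label{t:ito}
Let $\alpha\in(0,1)$. Then $X$ solves \eqref{e:ito} if and only if $Y$ follows $B$. In particular, each solution of \eqref{e:1} solves \eqref{e:ito}.

1. In scheme (RV) the two equations have the same solutions.

2. In scheme (P) they have the same solutions if $\alpha\ge1/3$.

3. In scheme (P), for every $\alpha<1/3$ and every regular sequence $(D_n)$, equation \eqref{e:ito} with $x_0=0$ has a non-negative strong solution for which $[|X|^\alpha,B]$ does not exist.
\end{thm}

For $\alpha>0$, regularity of the partitions is used only in part 3 of this theorem.

\section{Reduction to processes which follow $B$}\label{s:red}

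Fix a smooth non-decreasing function $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $f_\delta(y)=f(y)\chi(|y|/\delta)$ and $g_\delta=f-f_\delta$.

\begin{lem}\label{l:str}
Let $Y$ follow $B$. There are continuous adapted non-decreasing processes $\ell^\pm$, starting at $0$ and growing only on $\{Y=0\}$, such that
\[
Y^\pm=y_0^\pm\pm\int_0^\cdot\bI(\pm Y_s>0)\,\di B_s+\ell^\pm .
\]
Hence $L=\ell^++\ell^-$ and, with $A=\ell^+-\ell^-$,
\begin{equation}\label{e:str}
Y=y_0+\int_0^\cdot\bI(Y_s\ne0)\,\di B_s+A,\qquad |Y|=|y_0|+\int_0^\cdot\sign Y_s\,\di B_s+L .
\end{equation}
Moreover $|Y_t|\le|y_0|+2\sup_{s\le t}|B_s|$, and the local times $\Lambda^y$ of $Y$ satisfy
\begin{equation}\label{e:occ}
\int_0^t\varphi(Y_s)\bI(Y_s\ne0)\,\di s=\int_\bR\varphi(y)\Lambda^y_t\,\di y,\qquad
\Lambda^{0\pm}_t=2\ell_t^\pm,\qquad\sup_y\E\Lambda_t^y<\infty
\end{equation}
for Borel $\varphi\ge0$.
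\end{lem}

\begin{proof}
Let $\varphi\in C^2$ vanish on $[-\delta,\delta]$. The stochastic intervals which begin when $|Y|\ge\delta$ and end when $|Y|=\delta/2$ do not accumulate, and $\di Y=\di B$ on them. Therefore $\di\varphi(Y)=\varphi'(Y)\,\di B+\frac12\varphi''(Y)\,\di t$. Take $\varphi_n(y)=\int_0^y\chi(nz)\,\di z$. The other terms of this formula converge u.c.p., hence so do the non-decreasing processes $\frac12\int_0^\cdot\varphi_n''(Y_s)\,\di s$. They grow only when $|Y|\le2/n$, and their limit is $\ell^+$. Apply the same to $(-Y,-B)$ to get $\ell^-$. The bound on $|Y_t|$ follows by considering the last zero before $t$, if any. Finally, \eqref{e:occ} follows from the occupation and Tanaka formulas.
\end{proof}

For a function $g$ write $Q_g(r,r')=(g(Y_{r'})-g(Y_r))(B_{r'}-B_r)$. Whenever $\int_0^tf(Y_s)^2\,\di s<\infty$ for all $t$, put
\[
R_t=F(Y_t)-F(y_0)-\int_0^tf(Y_s)\,\di B_s .
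\]
By \eqref{e:occ}, $R$ is defined for every $Y$ which follows $B$ if $\gamma>-1/2$.

\begin{lem}\label{l:red}
$X$ is a solution of \eqref{e:1} if and only if $Y$ follows $B$, $R$ is defined and $\Sigma Q_f\to2R$ u.c.p.
\end{lem}

\begin{proof}
The last two properties restate conditions 1 and 2 of Definition~\ref{d:sol}. If $Y$ follows $B$, then $2\,\di R=f'(Y)\,\di t$ while $Y\ne0$, which gives condition 3.

Conversely, let $X$ be a solution. For rational $q\ge0$ and $\delta>0$ let $\zeta=\inf\{t\ge q\colon|X_t|\le\delta\}$. By conditions 2 and 3, $(X_{t\wedge\zeta})_{t\ge q}$ is a continuous semimartingale with martingale part $\int|X|^\alpha\,\di B$. On $\{\zeta>q\}$ it stays where $|x|^\alpha$ is smooth. Stopping does not change the increments of the covariation over compact subintervals of $(q,\zeta)$. So the classical formula gives $\di[|X|^\alpha,B]=\alpha(X)^{2\alpha-1}\,\di t$ between $q$ and $\zeta$, and It\^o's formula gives $\di Y=\di B$ there.
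\end{proof}

\section{The covariation sums}\label{s:cov}

In this section $-1<\gamma<1$ and $Y$ follows $B$. For $a>0$ let
\[
W(a,y)=\E f(y+B_a),\qquad v(a,y)=\E\big[f(y+B_a)\sign(y+B_a)\big],\qquad V(a,y)=v(a,|y|).
\]
The functions $W$ and $v$ are smooth solutions of the heat equation, even and odd in $y$ respectively. Primes denote derivatives in $y$, with $V'(a,0):=0$. We have
\begin{equation}\label{e:heat}
|\partial_y^jv(a,y)|+|\partial^j_yW(a,y)|\le C(\sqrt a+|y|)^{\gamma-j},\qquad j=0,1,2 .
\end{equation}
Indeed, by scaling we may take $a=1$. Then write $f=g_1+f_1$, where $g_1$ is integrable with compact support and $|f_1^{(j)}(y)|\le C(1+|y|)^{\gamma-j}$.

Since $v(a,0)=0$, \eqref{e:heat} gives $|V(a,y)|\le Cf(y)$. The same bound holds for $W$ if $\gamma\le0$ and $y\ne0$. As $a\to0$, both $V$ and $W$ converge to $f$, together with their derivatives, locally uniformly off $0$. Also
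\[
v'(a,0)=c_Va^{\frac{\gamma-1}2},\qquad W(a,0)=c_0a^{\frac\gamma2},
\]
where $c_V=\E|B_1|f(B_1)>0$ and $c_0=\E f(B_1)>0$. Put $c_W=0$.

Below, $G$ denotes either $V$ or $W$. \emph{The choice $G=W$ is allowed only if $\gamma\le0$ and $Y$ spends zero time at $0$.} Inside an integral over $s\in[r,r']$ we write $a=r'-s$. For $r\le u<r'$,
\begin{equation}\label{e:G}
G(r'-u,Y_u)=G(r'-r,Y_r)+\int_r^uG'(a,Y_s)\,\di B_s+c_G\int_r^ua^{\frac{\gamma-1}2}\,\di L_s .
\end{equation}
For $G=V$ this is It\^o's formula for $v(r'-s,|Y_s|)$; no drift arises on $\{Y=0\}$ because $\partial_av(a,0)=0$. For $G=W$ it is It\^o's formula together with $W'(a,0)=0$. Put
\[
I^G(r,r')=\int_r^{r'}G'(a,Y_s)\,\di s .
\]
We shall use the elementary bounds, valid for $b>0$ and any partition,
\begin{equation}\label{e:elem}
\int_{t_k}^{t_{k+1}}(t_{k+1}-s)^{b-1}s^{-1/2}\,\di s\le C_b\Delta_k^b\,t_{k+1}^{-1/2},\qquad
\sum_{t_k<T}\Delta_kt_{k+1}^{-1/2}\le2\sqrt{T+1}.
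\end{equation}
The first is clear if $t_k\ge t_{k+1}/2$; otherwise extend the integral to $[0,t_{k+1}]$.

\begin{lem}\label{l:main}
Let $M(s)=\E|Y_s|^\nu$ for some $\nu\le0$ with $\nu<2\gamma$. Assume for each $T$ that $M(s)\le Cs^{-1/2}$ on $(0,T]$ in scheme (P), or that $\int_0^TM(s)\,\di s<\infty$ in scheme (RV). Then
\[
\Sigma\big(Q_f-I^G-c_GJ\big)\to0\quad\text{u.c.p.}
\]
\end{lem}

\begin{proof}
1. For $r\le s<r'$ define
\[
H_1=G(a,Y_s)-f(Y_s),\qquad H_2=f(Y_s)-f(Y_r),\qquad H_3=(B_s-B_r)G'(a,Y_s),
\]
and $e_i(r,r')=\E\int_r^{r'}H_i^2\,\di s$. We show that $\Sigma e_i(T)\to0$.

We have $f(y)^2\le C(|y|^\nu+y^2)$, so $\E\int_0^{T+1}f(Y_s)^2\,\di s<\infty$. For almost all $(s,\omega)$, the quantity $\sup_{a\le h}|G(a,Y_s)-f(Y_s)|$ tends to $0$ and is at most $Cf(Y_s)$. This settles $i=1$.

For $i=2$, dominated convergence applies to any continuous function of at most linear growth in place of $f$. This covers $\gamma>0$. If $\gamma\le0$, it covers $f_\delta$, while $\E g_\delta(Y_s)^2\le C\delta^{2\gamma-\nu}M(s)$. Hence $g_\delta$ contributes at most $C\delta^{2\gamma-\nu}+o(1)$, and we let $\delta\to0$. In scheme (P) we used here that $t_{k+1}\le Ct_k$ for $k\ge1$, and that the point $t_0$ contributes at most $hf(y_0)^2$.

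For $i=3$ take $\kappa=\gamma$ if $\gamma>0$, and otherwise take $\kappa\in(0,1)$ with $2\gamma-2\kappa>\nu$. By \eqref{e:heat} and H\"older's inequality,
\[
G'(a,y)^2\le Ca^{\kappa-1}|y|^{2\gamma-2\kappa},\qquad
\E H_3^2\le C(r'-r)a^{\kappa-1}(1+M(s)).
\]
So $\Sigma e_3(T)\le Ch^\kappa$, by \eqref{e:elem} in scheme (P) and by Fubini's theorem in scheme (RV).

2. The same bound shows that $\E\int_r^{r'}G'(a,Y_s)^2\,\di s<\infty$ for each cell $[r,r']$ of $D_n$, respectively for almost every $r$ with $r'=r+h$. For such an interval the stochastic integral in \eqref{e:G} converges as $u\uparrow r'$.

The left-hand side of \eqref{e:G} tends a.s.\ to $f(Y_{r'})$ along some sequence $u\uparrow r'$. This is clear if $Y_{r'}\ne0$. For $G=W$ that event has probability one, since $|Y|$ is a reflected Brownian motion by \eqref{e:str} and Skorokhod's lemma. On $\{Y_{r'}=0\}$ the zeros of $Y$ a.s.\ accumulate at $r'$ from the left: otherwise $Y_q+B_{r'}-B_q=0$ for some rational $q<r'$, which is a null event. Along these zeros $V$ equals $0=f(0)$.

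Consequently the monotone last term of \eqref{e:G} has a finite limit, and \eqref{e:G} defines a continuous semimartingale on $[r,r']$ with terminal value $f(Y_{r'})$. Subtract $f(Y_r)$, multiply by $B_u-B_r$ and integrate by parts. We get
\begin{equation}\label{e:step}
Q_f(r,r')=I^G(r,r')+c_GJ(r,r')+\int_r^{r'}(H_1+H_2+H_3)\,\di B_s .
\end{equation}

3. In scheme (P), \eqref{e:step} and Doob's inequality yield
\[
\E\sup_{t\le T}\big|\Sigma(Q_f-I^G-c_GJ)(t)\big|^2\le12\,\Sigma(e_1+e_2+e_3)(T)\to0 .
\]
In scheme (RV) the same inequality follows by Jensen's inequality from
\begin{equation}\label{e:shift}
\Sigma\Phi(t)=\frac1h\int_0^h\sum_{k\ge0\colon u+kh<t}\Phi\big(u+kh,u+(k+1)h\big)\,\di u .\qedhere
\end{equation}
\end{proof}

The estimate of $e_2$ also shows that, under the assumptions of the lemma, the left Riemann sums converge to $\int f(Y)\,\di B$.

\begin{lem}\label{l:drift}
Let $R$ be defined, and put $\bar G_h(y)=h^{-1}\int_0^hG(a,y)\,\di a$.

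1. In scheme (RV), $\Sigma I^G+2\bar G_h(0)A\to2R$ u.c.p. In particular $\Sigma I^V\to2R$.

2. If $\int_0^t|Y_s|^{\gamma-1}\,\di s<\infty$ a.s.\ for all $t$, then $\Sigma I^V\to\int_0^\cdot f'(Y_s)\,\di s=2R$ u.c.p.\ in both schemes.
\end{lem}

\begin{proof}
Since $|G'|\le Ca^{(\gamma-1)/2}$, the function $\bar G_h$ is Lipschitz, and in scheme (RV)
\[
\Sigma I^G(t)=\int_0^t\bar G_h'(Y_s)\,\di s+O(h^{(\gamma+1)/2})
\]
uniformly in $t$. By the It\^o--Tanaka formula,
\[
\frac12\int_0^t\bar G_h'(Y_s)\,\di s+\bar G_h(0)A_t=\int_{y_0}^{Y_t}\bar G_h(y)\,\di y-\int_0^t\bar G_h(Y_s)\bI(Y_s\ne0)\,\di B_s .
\]
Off $0$ we have $\bar G_h\to f$ and $|\bar G_h|\le Cf$, so the right-hand side tends to $R$ u.c.p. In part 2, the convergence is dominated because $|V'(a,y)|\le C|y|^{\gamma-1}$. Part 1 identifies the limit with $2R$.
\end{proof}

\section{Proof of Theorem \ref{t:all}}\label{s:p1}

By Lemma~\ref{l:red} we may assume that $Y$ follows $B$.

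\emph{Part 3.} For $\gamma\ge1$ the function $f$ is convex, so $f(Y)$ is a semimartingale with martingale part $\int f'(Y)\,\di B$. Thus $\Sigma Q_f\to\int_0^\cdot f'(Y_s)\,\di s$. This limit equals $2R$ by the It\^o--Tanaka formula for $F$, since $f(0)=0$.

\emph{Part 2.} In scheme (RV) take $\nu\in(-1,0]$ with $\nu<2\gamma$. By \eqref{e:occ}, Lemma~\ref{l:main} applies. In scheme (P) we have $\gamma>0$, so Lemma~\ref{l:main} applies with $\nu=0$, and Lemma~\ref{l:drift}.2 applies by \eqref{e:occ}. In both cases
\begin{equation}\label{e:master}
\Sigma Q_f-c_V\Sigma J\to2R\quad\text{u.c.p.},
\end{equation}
and Lemma~\ref{l:red} gives the claim.

\emph{Part 1.} Let $\gamma\le-1/2$ and let $X$ be a solution. Then $\int f(y)^2\Lambda_t^y\,\di y<\infty$, whereas $f^2$ is not integrable on either side of $0$. Hence $\Lambda_t^{0\pm}=0$ and $L\equiv0$. So $|Y|$ is a non-negative local martingale and stays at $0$ after $\tau$.

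It remains to show that the absorbed process gives a solution. We do this for every $\gamma\in(-1,1)$; with part 3, it then holds for all $\alpha<1$. The case $y_0=0$ is trivial, so by symmetry let $y_0>0$. With $p_s$ the Gaussian kernel, the density of $Y_s$ on $(0,\infty)$ is
\[
p_s(y_0-y)-p_s(y_0+y)\le\frac{2y_0y}{s}\,p_s(y_0-y).
\]
This is at most $Cy$ for $y\le y_0/2$, uniformly in $s$. Hence $\sup_s\E|Y_s|^\nu<\infty$ for $\nu\in(-2,0]$. Since $2\gamma>-2$ and $\gamma-1>-2$, the process $R$ is defined and Lemmas~\ref{l:main} and \ref{l:drift}.2 apply. As $J=0$, we get $\Sigma Q_f\to2R$. \qed

\section{Proof of Theorem \ref{t:zero}}\label{s:p2}

Part 3 follows from Theorem~\ref{t:all}.1. If $Y$ follows $B$ and spends zero time at $0$, then $Y=y_0+B+A$ and $|\di A|\le\di L$, which is \eqref{e:theta}. Conversely, a process satisfying \eqref{e:theta} follows $B$, and it spends zero time at $0$ by the occupation formula. So we fix such a $Y$ and must decide when $\Sigma Q_f\to2R$.

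The process $|Y|$ is a reflected Brownian motion, as in \citet[Theorem 4.3]{PS20}. Its density at time $s$ is at most $Cs^{-1/2}$, and
\begin{equation}\label{e:mu}
\mu(\di s):=\E\,\di L_s=p_s(y_0)\,\di s\le Cs^{-1/2}\,\di s .
\end{equation}

\emph{Part 1.} By Theorem~\ref{t:all} it suffices to prove $\Sigma J\to0$ for $\gamma\in(0,1)$. There is an a.s.\ finite $\xi$ with $|B_s-B_r|\le\xi|s-r|^{1/2-\gamma/4}$ on $[0,T+1]$. In scheme (RV), Fubini's theorem gives
\begin{equation}\label{e:RVJ}
\Sigma|J|(T)\le C\xi h^{\gamma/4}L_{T+1}\to0 .
\end{equation}
This bound holds for every $Y$ which follows $B$. In scheme (P),
\[
\Sigma|J|(T)\le\xi\sum_{t_k<T}\Delta_k^{1/2-\gamma/4}\int_{t_k}^{t_{k+1}}(t_{k+1}-s)^{\frac{\gamma-1}2}\,\di L_s .
\]
By \eqref{e:mu} and \eqref{e:elem}, the last sum has expectation at most $Ch^{\gamma/4}$.

\emph{Part 2.} Now $\gamma\in(-1/2,0]$. Lemma~\ref{l:main} with $G=W$ and $\nu\in(-1,2\gamma)$ gives
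\begin{equation}\label{e:QW}
\Sigma Q_f-\Sigma I^W\to0\quad\text{u.c.p.}
\end{equation}
In scheme (RV) we have $\bar W_h(0)=ch^{\gamma/2}\ge c$. So by Lemma~\ref{l:drift}.1, $\Sigma Q_f\to2R$ if and only if $A\equiv0$. In scheme (P) with $\gamma=0$ we have $W\equiv1$, $I^W=0$ and $R=A$, and the conclusion is the same.

It remains to treat scheme (P) with $\gamma<0$. If $A\equiv0$, then $X$ is a solution by \citet[Theorem 4.1]{FPS95}. That theorem states that $\varphi(B)=\varphi(0)+\int\varphi'(B)\,\di B+\frac12[\varphi'(B),B]$ for absolutely continuous $\varphi$ with $\varphi'\in L^2_{\rm loc}$, along partitions for which $t_{k+1}/t_k$, $k\ge1$, is bounded.

For the converse, assume only that $\Sigma Q_f(t)$ is bounded in probability for each $t$. We prove that $A\equiv0$. Put $\bar s=t_{k+1}$ for $s\in[t_k,t_{k+1})$, and
\[
U(s,y)=\int_s^{T+1}W'(\bar r-s,y)\,\di r,\qquad s\le T .
\]
Since $\bar r\ge r$, \eqref{e:heat} gives, uniformly in $n$,
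\begin{equation}\label{e:U}
|U|\le C,\qquad|U'(s,y)|\le C\int_0^\infty(\sqrt u+|y|)^{\gamma-2}\,\di u\le Cf(y)\quad(y\ne0).
\end{equation}
The function $U$ is continuous, because the part $r<\bar s$ of the integral is $O((\bar s-s)^{(\gamma+1)/2})$. Between partition points it is smooth and $\partial_sU+\frac12U''=-W'(\bar s-s,y)$. Since $W''(a,0)=2\partial_aW(a,0)=c_0\gamma a^{\gamma/2-1}$, we have
\[
U'(s,0)=c_0\gamma h^{\gamma/2}w_n(s),\qquad w_n(s):=h^{-\gamma/2}\int_s^{T+1}(\bar r-s)^{\gamma/2-1}\,\di r .
\]
Restricting the integral to $[s,s+h]$ gives a lower bound, and splitting it at $\bar s$ gives an upper bound:
\[
2^{\gamma/2-1}\le w_n(s)\le C\big((\bar s-s)/h\big)^{\gamma/2}.
\]
By \eqref{e:mu}, \eqref{e:elem} and regularity, $(w_n)$ is bounded in $L^2([0,T],\mu)$.

It\^o's formula, applied cell by cell, yields
\[
\int_0^tW'(\bar s-s,Y_s)\,\di s=U(0,y_0)-U(t,Y_t)+\int_0^tU'(s,Y_s)\,\di B_s+c_0\gamma h^{\gamma/2}\int_0^tw_n\,\di A .
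\]
The left-hand side is $\Sigma I^W(t)+O(h^{(\gamma+1)/2})$, so it is bounded in probability by \eqref{e:QW}. So are the first three terms on the right, by \eqref{e:U}. As $h^{\gamma/2}\to\infty$, we conclude that $\int_0^tw_n\,\di A\to0$ in probability for each $t\le T$. These variables are uniformly integrable. Indeed, for every $N$,
\[
\Big|\int_0^tw_n\,\di A\Big|\le NL_T+\frac1N\int_0^Tw_n^2\,\di L,
\]
and the last term has expectation at most $C/N$. Hence they tend to $0$ in $L^1$.

Pass to a subsequence along which $w_n\to w$ weakly in $L^2([0,T],\mu)$. Then $w\ge2^{\gamma/2-1}$. For a bounded random variable $\zeta$, the signed measure $\mu_\zeta(\di s)=\E[\zeta\,\di A_s]$ has a bounded density with respect to $\mu$. Therefore
\[
\int_0^tw\,\di\mu_\zeta=\lim_n\E\Big[\zeta\int_0^tw_n\,\di A\Big]=0,\qquad t\le T .
\]
Since $w>0$, it follows that $\mu_\zeta=0$ on $[0,T]$. Thus $\E[\zeta A_t]=0$ for all $\zeta$, and $A\equiv0$. \qed

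\section{Proof of Theorem \ref{t:ito}}\label{s:p3}

If $X$ solves \eqref{e:ito}, It\^o's formula away from $0$ shows that $Y$ follows $B$. If $Y$ follows $B$, then $2R=\int_0^\cdot f'(Y_s)\,\di s$, by Lemma~\ref{l:drift}.2 for $\gamma<1$ and by Section~\ref{s:p1} for $\gamma\ge1$. This is \eqref{e:ito}, because $f'=\alpha(F)^{2\alpha-1}$. Part 1 follows from \eqref{e:RVJ} and Theorem~\ref{t:all}.

For the other parts we use \eqref{e:G} with exponent $0$ in place of $\gamma$. Then $V(a,y)=\P(|B_a|<|y|)\in[0,1]$ and $c_V=\sqrt{2/\pi}$. Hence the continuous increasing process $\int_r^\cdot(r'-s)^{-1/2}\,\di L_s$ on $[r,r']$ has potential at most $\sqrt{\pi/2}$. The energy inequality gives
\begin{equation}\label{e:energy}
\E\Big(\int_r^{r'}(r'-s)^{-1/2}\,\di L_s\Big)^2\le\pi .
\end{equation}
If $y_0=0$, taking expectations in \eqref{e:G} and using Fatou's lemma also gives
\begin{equation}\label{e:busy}
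\P(Y_b\ne0)\le\E\int_0^b(b-s)^{-1/2}\,\di L_s,\qquad b>0 .
\end{equation}

\emph{Part 2.} By Theorem~\ref{t:all}, we must show $\Sigma J\to0$ for $\gamma\in[1/2,1)$ and any $Y$ which follows $B$. Let $B_k^*$ be the maximum of $|B_s-B_{t_k}|$ over $[t_k,t_{k+1}]$. Then
\[
|J(t_k,t_{k+1})|\le B_k^*\int_{t_k}^{t_{k+1}}(t_{k+1}-s)^{-1/4}\,\di L_s .
\]
Fix $\eta\in(0,1)$ and put $E_k=[t_{k+1}-\eta\Delta_k,t_{k+1}]$. All sums and maxima are over $t_k<T$. The times outside $\bigcup_kE_k$ contribute at most
\[
\eta^{-1/4}L_{T+1}\max_k\Delta_k^{-1/4}B^*_k,
\]
which tends to $0$ a.s. Let $\mu(\di s)=\E\,\di L_s$, a finite measure on $[0,T+1]$. Let $K_k$ be the integral in \eqref{e:energy} for the $k$th cell. By the Cauchy--Schwarz and H\"older inequalities, the expected contribution of $E_k$ is at most
\[
\E\Big[B_k^*K_k^{1/2}\Big(\int_{E_k}\di L\Big)^{1/2}\Big]\le\|B_k^*\|_4\|K_k\|_2^{1/2}\mu(E_k)^{1/2}\le C\sqrt{\Delta_k\mu(E_k)} .
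\]
Write $\mu=\mu_a+\mu_s$ for the Lebesgue decomposition. We have
\[
\sum_k\sqrt{\Delta_k\mu_a(E_k)}\le\Big((T+1)\,\mu_a\big(\textstyle\bigcup_kE_k\big)\Big)^{1/2}.
\]
The union has length at most $\eta(T+1)$, so this tends to $0$ as $\eta\to0$, uniformly in $n$. Next, given $\varepsilon>0$, choose a compact Lebesgue null set which carries all but $\varepsilon$ of the mass of $\mu_s$. The total length of the cells meeting it tends to $0$. Apply the Cauchy--Schwarz inequality separately to these cells and to the others. This gives $\limsup_n\sum_k\sqrt{\Delta_k\mu_s(E_k)}\le\sqrt{(T+1)\varepsilon}$. Hence $\Sigma|J|(T)\to0$ in probability.

\emph{Part 3.} Now $0<\gamma<1/2$. The idea is to let $Y$ leave $0$ only just before a partition point, and only when $B$ has risen during the current cell.

Fix $q\in(2,1/\gamma)$. Choose a subsequence $D_{n_j}$ whose meshes, denoted $h_j$, decrease so fast that all the requirements below are met. Put $\delta_j=h_j^q$. Consider the cells of $D_{n_j}$ contained in the window $S_j=[1-2\cdot4^{-j},1-4^{-j}]$, $j\ge1$. Their number $N_j$ lies between $c4^{-j}/h_j$ and $C4^{-j}/h_j$. For such a cell $[r,r']$ put $b=r'-\delta_j$, and call $[b,r']$ its \emph{gate}. The gate is \emph{open} if $B_b-B_r>\sqrt{h_j}$. By regularity, $b-r\ge ch_j$, so each gate is open with probability at least some fixed $p>0$.

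Start $Y$ at $0$. On an open gate, let $Y$ be the Skorokhod reflection of $Y_b+B-B_b$ at $0$. At all other times let $Y$ move with $B$ until it hits $0$, and then rest there. This defines on $[0,1)$ a non-negative process which follows $B$ and is adapted to it. Its local time grows only on open gates. The increment of $L$ over a gate is at most $\max_{b\le s\le r'}(B_b-B_s)$, a variable independent of $\rF_b$ and distributed as $|B_{\delta_j}|$. Equality holds if the gate is open and $Y_b=0$. In particular,
\[
\E L_{1-}\le\sum_jN_j\sqrt{\delta_j}\le C\sum_jh_j^{q/2-1}<\infty .
\]
By \eqref{e:str}, $Y$ has a limit at time $1$. We continue it after time $1$ with absorption at $0$.

Let $b$ be the beginning of a gate in $S_j$. The $i$th preceding gate in $S_j$ is at distance at least $cih_j$ from $b$. An earlier window $S_l$ is at distance at least $4^{-l}/2$. So \eqref{e:busy} gives
\[
\P(Y_b\ne0)\le C\sum_{i\le N_j}\sqrt{\frac{\delta_j}{ih_j}}+C\sum_{l<j}2^lN_l\sqrt{\delta_l}\le C\sum_lh_l^{q/2-1}\le\frac p2 .
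\]
Hence the increment $\lambda_j$ of $L$ over $S_j$ satisfies $\E\lambda_j\ge cN_j\sqrt{\delta_j}$ and $\|\lambda_j\|_2\le N_j\sqrt{\delta_j}$. By the Paley--Zygmund inequality, $\P(\lambda_j\ge cN_j\sqrt{\delta_j})\ge c$.

With probability tending to one, $B$ oscillates by less than $\frac12\sqrt{h_j}$ on every gate in $S_j$. Then $B_s-B_r\ge\frac12\sqrt{h_j}$ throughout each open gate. So, with probability bounded away from $0$, the sum of $J$ over the cells in $S_j$ is at least
\[
\tfrac12\sqrt{h_j}\,\delta_j^{(\gamma-1)/2}\lambda_j\ge c\,4^{-j}h_j^{(q\gamma-1)/2}\to\infty .
\]
This sum is an increment of $\Sigma J$ within $[0,1]$. By \eqref{e:master}, $\Sigma Q_f$ does not converge u.c.p. \qed

\section{Proof of Theorem \ref{t:markov}}\label{s:p4}

\subsection{Necessity}

Let $X$ be a homogeneous strong Markov solution. Then $Y$ follows $B$. By \eqref{e:occ}, $\ell^+$, $\ell^-$ and $O$ are additive functionals of $Y$ carried by its zero set. We recall the classical argument that they are proportional.

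The process $K=L+O$ tends to infinity. Indeed, on $\{L_\infty<\infty\}$ the local martingale $\int\sign Y\,\di B$ is bounded below, by \eqref{e:str}. So its bracket $t-O_t$ stays bounded, and $O_\infty=\infty$.

The stopping times $\sigma_u=\inf\{t\colon K_t>u\}$ are therefore finite, and $Y_{\sigma_u}=0$. By the strong Markov property, $u\mapsto(\ell^+,\ell^-,O)_{\sigma_u}$ is a L\'evy process. Its components are non-decreasing with sum $u$. Its paths are thus Lipschitz, so it is deterministic and linear. Hence $\ell^+$, $\ell^-$ and $O$ are constant multiples of $K$. If $L\equiv0$, then $Y$ is absorbed. Otherwise \eqref{e:sticky} holds. If $\rho=0$ and $\alpha\le0$, Theorem~\ref{t:zero} forces $\theta=0$.

\subsection{Sufficiency}

Cases 1 and 2 are strong Markov and adapted to $B$. They give solutions by Section~\ref{s:p1} and Theorem~\ref{t:zero}.

Let $(Y,B)$ solve \eqref{e:sticky} with $\rho>0$. We use the time change employed by \citet{EP14} for sticky Brownian motion. Put $\Gamma_t=t-O_t$. As above, $L_\infty=O_\infty=\infty$, and Skorokhod's formula for $L$ then gives $\Gamma_\infty=\infty$. By Knight's theorem,
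\[
\int_0^t\bI(Y_s\ne0)\,\di B_s=\beta_{\Gamma_t},\qquad N_t:=\int_0^t\bI(Y_s=0)\,\di B_s=\beta'_{O_t}
\]
with independent Brownian motions $\beta,\beta'$. Changing time in \eqref{e:sticky}, we see that $Y_t=\hat Y_{\Gamma_t}$, where $\hat Y$ is the skew Brownian motion driven by $\beta$. Here $\Gamma$ is the inverse of $u\mapsto u+\rho L_u(\hat Y)$. Conversely, these formulas and $B_t=\beta_{\Gamma_t}+\beta'_{t-\Gamma_t}$ construct a solution of \eqref{e:sticky}.

So the law $\P_{y_0}$ of $(Y,B)$ exists and is unique, and $Y$ is independent of $\beta'$. Moreover, $Y$ is a conservative diffusion with speed measure proportional to
\[
m(\di y)=(1+\theta\sign y)\,\di y+\rho\,\delta_0(\di y).
\]
Under $\P_m=\int\P_y\,m(\di y)$ it is stationary and reversible \citep[\S4.11]{IM65}; for $|\theta|=1$ this refers to the diffusion on the half-line supporting $m$. Note that $\P_0\le\rho^{-1}\P_m$.

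We now reverse time, in the manner of \citet{LZ88} and \citet{FPS95}. We claim that for $0\le s_0<\dots<s_l\le S$,
\begin{equation}\label{e:rev}
\E_m\max_{j\le l}\Big|\sum_{k<j}Q_g(s_k,s_{k+1})\Big|^2\le C_S\|g\|_{L^2(m)}^2 .
\end{equation}
The sums of $g(Y_{s_k})(B_{s_{k+1}}-B_{s_k})$ obey this bound by Doob's inequality and stationarity. For the sums of $g(Y_{s_{k+1}})(B_{s_{k+1}}-B_{s_k})$, put
\[
\check Y_s=Y_{S-s},\qquad\check O_s=O_S-O_{S-s},\qquad\check N_s=N_{S-s}-N_S .
\]
Given $Y$, the process $N$ is centred Gaussian with independent increments and variance $O$. So $(\check Y,\check O,\check N)$ has the same law as $(Y,O,N)$ on $[0,S]$ under $\P_m$. Since $B=Y-Y_0-\frac\theta\rho O+N$, we get
\[
B_{S-s}-B_S=\check B_s+\frac{2\theta}\rho\check O_s,
\]
where $(\check Y,\check B)$ has the law of $(Y,B)$. The part with $\check B$ is again bounded by Doob's inequality. The part with $\check O$ is bounded by the Cauchy--Schwarz inequality, as $\check O$ is $1$-Lipschitz. This proves \eqref{e:rev}.

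Now write $Y$ as the sum of the absorbed process and $\tilde Y_t=Y_t\bI(t>\tau)$. Both follow $B$, and $Q_f$ and $R$ split accordingly. The absorbed part was treated in Section~\ref{s:p1}, so consider the quantities $\tilde Q_g$ and $\tilde R$ formed with $\tilde Y$.

By uniqueness in law, the pair restarted at $\tau$ has law $\P_0$ and is independent of $\rF_\tau$. Take any deterministic grid of mesh at most $1$. Cells before $\tau$ contribute nothing to the sums of $\tilde Q_{g_\delta}$. Cells after $\tau$ are controlled by \eqref{e:rev}, conditionally on $\rF_\tau$. The cell $[r,r')$ containing $\tau$ contributes $g_\delta(Y_{r'})(B_{r'}-B_r)$, and $\E[g_\delta(Y_{r'})^2\mid\rF_\tau]\le\rho^{-1}\|g_\delta\|^2_{L^2(m)}$. Using \eqref{e:shift} for (RV), we obtain in both schemes
\[
\sup_h\E\sup_{t\le T}|\Sigma\tilde Q_{g_\delta}(t)|\le C\|g_\delta\|_{L^2(m)} .
\]
This tends to $0$ with $\delta$, since $\gamma>-1/2$ and $f(0)=0$. For the smooth function $f_\delta$,
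\[
\Sigma\tilde Q_{f_\delta}(t)\to\int_0^tf_\delta'(\tilde Y_s)\,\di s=2\int_0^{\tilde Y_t}f_\delta(y)\,\di y-2\int_0^tf_\delta(\tilde Y_s)\,\di B_s\quad\text{u.c.p.}
\]
The right-hand side tends to $2\tilde R$ as $\delta\to0$. Hence $\Sigma Q_f\to2R$, and $X$ is a solution.

\subsection{The sticky solutions are not strong}

For $|\theta|=1$ this goes back to \citet{C97} and \citet{W97}; for $\theta=0$ see \citet{EP14} and \citet{B14}. The following lemma covers all $\theta$. It is suggested by Warren's explicit conditional law of sticky reflected Brownian motion.

\begin{lem}\label{l:weak}
Let $Z\ge0$ follow $B$, with $Z_0=0$ and $\di\ell^+\le c\,\di t$. Then $\E[\varphi(Z_t)\mid B_s,\,s\le t]\le2c\int_0^\infty\varphi(z)\,\di z$ for each non-negative $\varphi\in C_c(0,\infty)$.
\end{lem}

\begin{proof}
Let $\mathcal T$ be the class of functions $\psi(b,z)\ge0$ on $\bR\times[0,\infty)$ which vanish at $z=0$ and for which $\psi,\partial_b\psi,\partial_b^2\psi$ are continuous and bounded by a multiple of $\mathrm e^{-z}$. For $\psi\in\mathcal T$ put
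\begin{align*}
\mathcal K\psi(b,z)&=\psi(b,z)-2c\int_0^\infty\psi(b,y)\,\di y,\\
\psi_a(b,z)&=\int_0^\infty\psi(b-z+y,y)\big(p_a(z-y)-p_a(z+y)\big)\,\di y .
\end{align*}
Then $\psi_a\in\mathcal T$, $\psi_a\to\psi$ locally uniformly as $a\to0$, and $\partial_a\psi_a=\frac12(\partial_b+\partial_z)^2\psi_a$. Integration in $z$ gives
\[
\Big(-\partial_a+\frac12\partial_b^2\Big)\int_0^\infty\psi_a(b,z)\,\di z=\frac12\partial_z\psi_a(b,0)\ge0 .
\]
By It\^o's formula, the bounded process $\mathcal K\psi_{t-s}(B_s,Z_s)$ has drift
\[
\partial_z\psi_{t-s}(B_s,0)\,(\di\ell^+_s-c\,\di s)\le0 .
\]
Thus $\E[\mathcal K\psi(B_t,Z_t)\mid\rF_r]\le\mathcal K\psi_{t-r}(B_r,Z_r)$ for $r<t$.

Multiplication by a non-negative $C_b^2$ function of $b$ preserves $\mathcal T$ and commutes with $\mathcal K$. Take such functions $\xi_i$ and times $0<r_1<\dots<r_l=t$. Backward induction gives some $\psi\in\mathcal T$ with
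\[
\E\Big[\prod_i\xi_i(B_{r_i})\Big(\varphi(Z_t)-2c\int_0^\infty\varphi(z)\,\di z\Big)\Big]\le\mathcal K\psi(0,0)\le0 .
\]
This proves the inequality conditionally on finitely many values of $B$. Martingale convergence completes the proof.
\end{proof}

If $Z$ in the lemma is adapted to $B$, then $\varphi(Z_t)\le2c\int\varphi$ a.s. Applying this to a countable family of narrow bumps of height $1$, we get $Z\equiv0$.

Suppose now that a solution of \eqref{e:sticky} with $\rho>0$ is strong. Since $\di L\le\rho^{-1}\di t$, the lemma applies to $(\tilde Y^+,B)$ and to $(\tilde Y^-,-B)$. So $\tilde Y\equiv0$, that is, $Y$ is absorbed. Then $L\equiv0$ and $O_\infty=\infty$, which contradicts $O=\rho L$. \qed

\begin{thebibliography}{99}

\bibitem[Barlow et~al.(2000)]{BBKM00}
M.~Barlow, K.~Burdzy, H.~Kaspi, and A.~Mandelbaum. Variably skewed Brownian motion. \emph{Electron. Commun. Probab.}, 5:57--66, 2000.

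\bibitem[Bass(2014)]{B14}
R.~F. Bass. A stochastic differential equation with a sticky point. \emph{Electron. J. Probab.}, 19, 2014.

\bibitem[Bass et~al.(2007)]{BBC07}
R.~F. Bass, K.~Burdzy, and Z.-Q. Chen. Pathwise uniqueness for a degenerate stochastic differential equation. \emph{Ann. Probab.}, 35:2385--2418, 2007.

\bibitem[Cardona and Pavlyukevich(2025)]{CP25}
J.~E. Cardona and I.~Pavlyukevich. Heterogeneous diffusion process with power-law nonlinearity. arXiv:2512.01828, 2025.

\bibitem[Cherstvy et~al.(2013)]{CCM13}
A.~G. Cherstvy, A.~V. Chechkin, and R.~Metzler. Anomalous diffusion and ergodicity breaking in heterogeneous diffusion processes. \emph{New J. Phys.}, 15:083039, 2013.

\bibitem[Chitashvili(1997)]{C97}
R.~Chitashvili. On the nonexistence of a strong solution in the boundary problem for a sticky Brownian motion. \emph{Proc. A. Razmadze Math. Inst.}, 115:17--31, 1997.

\bibitem[Engelbert and Peskir(2014)]{EP14}
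H.-J. Engelbert and G.~Peskir. Stochastic differential equations for sticky Brownian motion. \emph{Stochastics}, 86:993--1021, 2014.

\bibitem[Engelbert and Schmidt(1985)]{ES85}
H.-J. Engelbert and W.~Schmidt. On solutions of one-dimensional stochastic differential equations without drift. \emph{Z. Wahrsch. verw. Gebiete}, 68:287--314, 1985.

\bibitem[\'Etor\'e and Martinez(2012)]{EM12}
P.~\'Etor\'e and M.~Martinez. On the existence of a time inhomogeneous skew Brownian motion and some related laws. \emph{Electron. J. Probab.}, 17(19):1--27, 2012.

\bibitem[F\"ollmer et~al.(1995)]{FPS95}
H.~F\"ollmer, P.~Protter, and A.~N. Shiryaev. Quadratic covariation and an extension of It\^o's formula. \emph{Bernoulli}, 1:149--169, 1995.

\bibitem[Girsanov(1962)]{G62}
I.~V. Girsanov. An example of non-uniqueness of the solution of the stochastic equation of K.~Ito. \emph{Theory Probab. Appl.}, 7:325--331, 1962.

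\bibitem[Harrison and Shepp(1981)]{HS81}
J.~M. Harrison and L.~A. Shepp. On skew Brownian motion. \emph{Ann. Probab.}, 9:309--313, 1981.

\bibitem[It\^o and McKean(1965)]{IM65}
K.~It\^o and H.~P. McKean. \emph{Diffusion Processes and their Sample Paths}. Springer, 1965.

\bibitem[Lyons and Zheng(1988)]{LZ88}
T.~J. Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque}, 157--158:249--271, 1988.

\bibitem[Pavlyukevich and Shevchenko(2020)]{PS20}
I.~Pavlyukevich and G.~Shevchenko. Stratonovich stochastic differential equation with irregular coefficients: Girsanov's example revisited. \emph{Bernoulli}, 26(2):1381--1409, 2020. arXiv:1812.05324.

\bibitem[Pavlyukevich and Shevchenko(2023)]{PS23}
I.~Pavlyukevich and G.~Shevchenko. Stochastic selection problem for a Stratonovich SDE with power non-linearity. arXiv:2308.06646, 2023.

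\bibitem[Revuz and Yor(1999)]{RY99}
D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.

\bibitem[Russo and Vallois(1995)]{RV95}
F.~Russo and P.~Vallois. The generalized covariation process and It\^o formula. \emph{Stochastic Process. Appl.}, 59:81--104, 1995.

\bibitem[Warren(1997)]{W97}
J.~Warren. Branching processes, the Ray--Knight theorem, and sticky Brownian motion. \emph{S\'eminaire de Probabilit\'es}, 31:1--15, 1997.

\bibitem[Weinryb(1983)]{W83}
S.~Weinryb. \'Etude d'une \'equation diff\'erentielle stochastique avec temps local. \emph{S\'eminaire de Probabilit\'es}, 17:72--77, 1983.

\end{thebibliography}
\end{document}
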